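\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Exa}[Lem]{Example}
\newtheorem{Rem}[Lem]{Remark}

\newcommand{\C}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\W}{\mathcal W}
\renewcommand{\O}{\mathcal O}
\newcommand{\co}{\mathbb C}
\newcommand{\re}{\mathbb R}
\newcommand{\ze}{\mathbb Z}
\newcommand{\pr}{\mathbb P}
\newcommand{\ol}{\overline}
\newcommand{\lt}{\mathfrak t}

\begin{document}

\title{Limits of linear series on stable curves\\ and rigidity of dual graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A general curve of compact type is a limit of smooth curves with a $g^r_d$ only if the Brill--Noether number $\rho$ is non-negative. We prove an existence theorem, in every rank, for stable curves with any dual graph and components of large genus. The bound on $\rho$ drops by a number given by the rigidity theory of the graph. For instance, if $r\ge 5$ and the graph is $3$-connected with $\delta$ edges, then every such curve is a limit as soon as $\rho>-\delta$, and no family of the expected dimension can do better. As an application, we determine which boundary strata with components of large genus lie on a Brill--Noether divisor.
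\end{abstract}

\section{Introduction}

\subsection{Linear series on singular curves}

Let $M^r_{g,d}\subseteq M_g$ be the locus of smooth curves carrying a $g^r_d$, that is, whose $d$-th Abel map has a fiber of dimension at least $r$. Set:
$$\rho=\rho(g,r,d):=g-(r+1)(g-d+r).$$
The question behind the study of limit linear series is: which stable curves lie in the closure $\ol M{}^r_{g,d}\subseteq\ol M_g$?

For curves of compact type there is the theory of Eisenbud and Harris \cite{EH86}. It shows that the general curve with a given dual tree lies in $\ol M{}^r_{g,d}$ if and only if $\rho\ge0$. For the same curves, Coelho and Pacini \cite{CP} constructed Abel maps of every degree, with the aim of using fibers of Abel maps to understand limits of linear series on nodal curves. This program was continued in \cite{EO} and \cite{AAP}, among others. The maps of \cite{CP} do not depend on a smoothing, because the twisters of a curve of compact type do not. On other curves the twisters do vary with the smoothing (see \cite{M} and \cite{CE}).

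Beyond compact type, limits of pencils are described by admissible covers (see \cite{HM} and \cite{CS}). Limit linear series of any rank are defined in \cite{AB} and \cite{O19}. There are Brill--Noether theorems for particular graphs with suitably general smoothing data, as in \cite{CDPR} and \cite{O16}, and for binary curves in low rank \cite{C}. Here we consider all graphs and all ranks, and we allow all smoothings. We ask when a whole boundary stratum of $\ol M_g$ lies in $\ol M{}^r_{g,d}$.

\subsection{The main result}

Fix a connected graph $\Gamma$ with vertex set $V$, edge set $E$ and first Betti number $b$. Set $n:=\#V$ and $\delta:=\#E$. Given integers $g_v\ge 2$ for $v\in V$, set $g:=b+\sum g_v$. Let $M_\Gamma\subseteq\ol M_g$ be the locus of stable curves with dual graph $\Gamma$ whose components have geometric genera $g_v$. It is irreducible of dimension $3g-3-\delta$.

A \emph{drawing} of $\Gamma$ is a map $\pi\colon V\to\re^r$. Consider the space of those $\mu\in\re^E$ for which there is a drawing $\pi'$ such that:
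$$\pi'(w)-\pi'(v)=\mu_e\cdot(\pi(w)-\pi(v))\quad\text{for every edge } e=vw.$$
These are the ways of stretching the edges without changing their directions. Let $f_r(\Gamma)$ be the dimension of this space for general $\pi$. We say that $\Gamma$ is \emph{$r$-rigid} if $f_r(\Gamma)=1$, so that the edges can only be stretched all by the same factor. This is the parallel rigidity studied by Whiteley \cite{W}.

Let $\G^r_d$ be the space of pairs consisting of a smooth curve of genus $g$ and a $g^r_d$ on it. Its components have dimension at least $3g-3+\rho$, and those of exactly this dimension are called \emph{dimensionally proper}. Let $P^r_{g,d}\subseteq\ol M{}^r_{g,d}$ be the closure of the image of the dimensionally proper components.

\begin{Thm}\label{Main}
Fix a connected graph $\Gamma$ and an integer $r\ge1$. There is an integer $g_0$ such that, if $g_v\ge g_0$ for every $v\in V$, then the following properties hold:
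\begin{itemize}
\item[(i)] if $\rho(g,r,d)\ge f_r(\Gamma)-\delta$, then $M_\Gamma\subseteq P^r_{g,d}$. In particular, every curve in $M_\Gamma$ is a limit of smooth curves carrying a $g^r_d$.
\item[(ii)] if $\Gamma$ is $r$-rigid, then $M_\Gamma\subseteq P^r_{g,d}$ if and only if $\rho(g,r,d)>-\delta$.
\item[(iii)] if $\Gamma$ is $r$-rigid and $r\le2$, then $M_\Gamma\subseteq\ol M{}^r_{g,d}$ if and only if $\rho(g,r,d)>-\delta$.
\end{itemize}
\end{Thm}

Thus a stratum with a rigid graph lies in the closure of the Brill--Noether locus whenever the expected dimension leaves room for it. Rigid graphs are common. By Lemma \ref{rigid}, a $2$-connected graph is $r$-rigid for $r\ge n-1$, and a $3$-connected graph is $r$-rigid for $r\ge5$. For $r=2$ we find Laman's condition for the rigidity of a plane framework.

The invariant $f_r$ appears for the following reason. We obtain a $g^r_d$ from $r+1$ divisors which have the same image under $r+1$ differently twisted Abel maps. The relative twists form a drawing of $\Gamma$ in $\re^r$. As the smoothing varies, the corresponding twisters move in a family of dimension $\delta-f_r(\Gamma)$, and each of these parameters lowers the bound on $\rho$ by one.

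As an application, we characterize the strata that escape the Brill--Noether divisors.

\begin{Prop}\label{Application}
Keep the hypothesis $g_v\ge g_0$ of Theorem \ref{Main}, and assume that $\rho(g,r,d)=-1$. Then $M_\Gamma\subseteq\ol M{}^r_{g,d}$ if and only if $\Gamma$ has a cycle which is not a loop.
\end{Prop}

We point out what is not proved. We make no attempt to optimize $g_0$. For $r\ge3$, we do not exclude that a component of excess dimension reaches $M_\Gamma$ for smaller $\rho$, although Proposition \ref{bound} gives a bound valid for all components. For graphs which are not rigid, we do not determine the exact threshold (see Remark \ref{notsharp}).

Smoothing by a dimension count is the method of \cite{EH86}, and attaching tails to adjust the genus is a standard use of it (see \cite{P}). The gluing equations (\ref{glue}) are of the kind met when lifting tropical curves to tori, as in \cite{Mi} and \cite{Sp}. Such liftings were applied to Brill--Noether theory in \cite{JR}.

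\subsection{Notation and Terminology}

We work over $\co$, and local arguments are made in the analytic topology. We set $q:=r^2+2r=\dim PGL_{r+1}$. Notice that:
\begin{equation}\label{rho}
\rho(g,r,d)+q=(r+1)d-rg+r\quad\text{and}\quad\rho(g,r,d)\equiv g \pmod{r+1}.
\end{equation}
By the Pl\"ucker formula, a $g^r_d$ on a smooth curve has total ramification weight $\rho+qg$. A \emph{flex} is a point of weight one, i.e. with vanishing sequence $(0,\dots,r-1,r+1)$. A \emph{frame} of a linear series is an ordered basis of its space of sections, up to a common scalar.

Each edge $e$ of a graph has two \emph{half-edges} $h$ and $\ol h$. A \emph{block} of a connected graph without loops is a maximal connected subgraph with at least one edge and no cut vertex. Every cycle lies in a block. The incidence graph of vertices and blocks is a tree. Hence, if there are $k$ blocks and $k_v$ of them contain $v$, then $\sum k_v=n+k-1$. A graph without loops is \emph{$2$-connected} if it is a single block. It is \emph{$3$-connected} if moreover $n\ge4$ and it remains connected after removing any two vertices.

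Let $T:=(\co^*)^{r+1}/\co^*$, with Lie algebra $\lt$. For $a\in\ze^{r+1}$ we write $|a|:=\sum a_i$, and we denote by $u^a$ both the diagonal matrix with entries $u^{a_i}$ and its class in $T$.

\section{Technical background}

\subsection{Drawings of graphs}

The space defining $f_r(\Gamma)$ is cut out in $\re^E$ by the condition that the stretched edges close up along every cycle. These equations depend linearly on $\pi$. Hence $f_r(\Gamma)$ is the least dimension over all drawings, and it is attained on a Zariski open set. Moreover, $f_r$ is additive over blocks, and each loop contributes $1$.

\begin{Lem}\label{rigid}
Let $\Gamma$ be a connected graph without loops, with $n\ge 2$.
\begin{itemize}
\item[(i)] If $\Gamma$ is $2$-connected and $r\ge n-1$, then $\Gamma$ is $r$-rigid.
\item[(ii)] $\Gamma$ is $2$-rigid if and only if it has $2n-3$ edges such that any $m\ge2$ vertices span at most $2m-3$ of them.
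\item[(iii)] If $\Gamma$ is $3$-connected and $r\ge5$, then $\Gamma$ is $r$-rigid.
\end{itemize}
\end{Lem}

\begin{proof}
For (i), draw the vertices at affinely independent points. Then $\mu$ is constant on every cycle, and any two edges lie on a common cycle.

For $r\ge2$, Whiteley's theorem \cite[Section 8.2]{W} states the following. Replace each edge by $r-1$ copies. Then $\Gamma$ is $r$-rigid if and only if there are $rn-r-1$ copies such that any $m\ge2$ vertices span at most $rm-r-1$ of them. This gives (ii). By the rank formula for count matroids \cite[Section 13.5]{F}, the condition is equivalent to:
\begin{equation}\label{cover}
\sum_{j=1}^p(r\cdot\#X_j-r-1)\ge rn-r-1
\end{equation}
for all sets $X_1,\dots,X_p\subseteq V$ of size at least $2$ such that each edge has both ends in some $X_j$.

We check (\ref{cover}) in case (iii). We may assume that no $X_j$ equals $V$. Let $p_v$ be the number of sets containing $v$. It suffices to show that $\sum_v r(p_v-1)\ge(r+1)p$. A set of size at least $3$ has three vertices with $p_v\ge2$, since otherwise at most two vertices would disconnect $\Gamma$. Charge $(r+1)/3$ to each of these three. For a set of size $2$, charge $(r+1)/2$ to each of its vertices. The total charge is $(r+1)p$.

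Every vertex has at least three neighbors. Hence a vertex with $p_v=1$ is not charged, and one with $p_v=2$ lies in at most one set of size $2$, so it is charged at most $5(r+1)/6\le r$. A vertex with $p_v\ge3$ is charged at most $p_v(r+1)/2\le r(p_v-1)$.
\end{proof}

Until the end of Section \ref{ratsec}, we assume that $\Gamma$ has no loops and at least one edge, and we fix a spanning tree of $\Gamma$. We identify $\re^r$ with $\re^{r+1}/\re(1,\dots,1)$.

By \cite{LEC}, the vertices of a block $\beta$ can be ordered so that each one but the first has an earlier neighbor in $\beta$, and each one but the last has a later neighbor in $\beta$. Fix such an order for each block.

\begin{Lem}\label{drawing}
For each block $\beta$ there is a map $\pi_\beta=(\pi_{\beta,0},\dots,\pi_{\beta,r})$ from its vertices to $\ze^{r+1}$ such that:
\begin{itemize}
\item[(i)] the induced drawing of $\beta$ attains the value $f_r(\beta)$;
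\item[(ii)] $\pi_{\beta,j}-\pi_{\beta,i}$ is strictly increasing, for every $i<j$;
\item[(iii)] $|\pi_\beta(w)|-|\pi_\beta(v)|\equiv\pm1\pmod{r+1}$ for each edge $vw$ of the spanning tree lying in $\beta$.
\end{itemize}
\end{Lem}

\begin{proof}
Condition (ii) defines a non-empty open cone. Condition (iii) holds on a coset of a lattice of full rank, since we may prescribe that $|\pi_\beta(v)|$ be congruent to the distance in the tree from $v$ to a fixed root. The points of the coset lying in the cone are Zariski dense, so one of them satisfies (i).
\end{proof}

We keep these maps throughout. Given positive integers $m_e$, for $e\in E$, let $h$ be the half-edge at $v$ of an edge $e=vw$ of $\beta$, and set:
$$a_h:=m_e(\pi_\beta(w)-\pi_\beta(v)),\qquad \alpha_{h,i}:=a_{h,i}-\min_j a_{h,j},\qquad \gamma_e:=\max_i\alpha_{h,i}.$$
Then $a_{\ol h}=-a_h$ and $\alpha_{h,i}+\alpha_{\ol h,i}=\gamma_e$. The entries of $a_h$ are strictly increasing if $w$ comes after $v$, and strictly decreasing otherwise.

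\begin{Def}
A \emph{stress} is a collection of $\lambda_h\in\lt^*$, one for each half-edge, such that $\lambda_{\ol h}=-\lambda_h$ and $\langle\lambda_h,a_h\rangle=0$, and such that for each block $\beta$ and vertex $v$ the $\lambda_h$ with $h$ in $\beta$ at $v$ add up to zero.
\end{Def}

\begin{Lem}\label{stress}
The space of stresses does not depend on the $m_e$, and has dimension $s:=rb-\delta+f_r(\Gamma)$.
\end{Lem}

\begin{proof}
The first statement is clear. For the second, both sides are additive over blocks, so assume that $\Gamma$ is a block. Orient the edges. The stresses form the annihilator of the image of:
$$\co^E\oplus\lt^V\longrightarrow\lt^E,\qquad(\mu,\pi')\longmapsto(\pi'(w)-\pi'(v)-\mu_ea_h)_e.$$
The kernel has dimension $f_r(\Gamma)+r$. So the cokernel has dimension $r\delta-(\delta+rn)+f_r(\Gamma)+r=s$.
\end{proof}

Choose $s$ linear forms, each depending on a single $\lambda_h$, which form a basis of the dual of the space of stresses. Let $s_v$ be the number of them for which $h$ is at $v$. Then $\sum s_v=s$, and the $s_v$ do not depend on the $m_e$.

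\subsection{Limit linear series on curves of compact type}

A \emph{refined limit $g^r_d$} on a curve of compact type consists of a $g^r_d$ on each component, called its \emph{aspect}, such that at each node the $i$-th vanishing order on one side and the $(r-i)$-th on the other add up to $d$. We will use the following results.

\begin{itemize}
\item[(A)] Over the base $B$ of a versal deformation of a pointed curve of compact type of genus $g$, there is a scheme parametrizing the refined limit $g^r_d$'s on the fibers, all of whose components have dimension at least $\dim B+\rho(g,r,d)$. By its construction, each aspect on the central fiber extends to a family of linear series over this scheme \cite[Theorem 3.3]{EH86}.
\item[(B)] For a $g^r_d$ on a general pointed curve, the sum of the weights at the marked points is at most $\rho(g,r,d)$ \cite[Theorem 4.5]{EH86}.
\item[(C)] Only finitely many $g^r_d$'s on $\pr^1$ have a given ramification divisor \cite{EH83}.
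\end{itemize}

\begin{Lem}\label{tails}
Fix a $g^r_{d_0}$ on $\pr^1$ with $d_0\ge 2r$, together with $N$ of its flexes and $N'$ unramified points. Attach a general pointed curve of genus $r$ at each of these flexes, and a general pointed curve of genus $r+1$ at each of the $N'$ points. Set $d:=d_0+(r-1)N+rN'$.

Then the resulting curve has a refined limit $g^r_d$ whose aspect on $\pr^1$ is the given series, plus base points at the nodes. All nearby limit series on this curve arise in this way, from $g^r_{d_0}$'s having flexes at the same $N$ points.
\end{Lem}

\begin{proof}
On $\pr^1$, add a base point of multiplicity $r-1$ at each of the $N$ flexes, and one of multiplicity $r$ at each of the other nodes. On a tail $(Y,y)$ of genus $r$ take $|K_Y+2y|+(d-2r)y$, with vanishing sequence $d-2r+(0,2,\dots,r+1)$ at $y$. On a tail of genus $r+1$ take $|K_Y|+(d-2r)y$, with vanishing sequence $d-2r+(0,1,\dots,r)$. These aspects form a refined limit series.

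For a nearby limit series, the vanishing orders at the nodes can only drop. Their sums are fixed, so they do not change. On a tail of genus $r$, the moving part is then a $g^r_{2r}$ whose line bundle $L$ has $h^0(L(-2y))\ge r$, so it is $|K_Y+2y|$. On a tail of genus $r+1$ it is a $g^r_{2r}$, so it is $|K_Y|$.
\end{proof}

\section{Limits of linear series on stable curves}

\subsection{Framed series and their smoothing}

Let $C$ be a nodal curve with dual graph $\Gamma$ and components $C_v$. For a half-edge $h$ at $v$, let $x_h\in C_v$ be the corresponding branch of the node, and fix a local coordinate $z_h$ at $x_h$.

\begin{Def}\label{framed}
A \emph{framed series} on $C$ consists of:
\begin{itemize}
\item[(1)] a $g^r_{d_v}$ on each $C_v$;
\item[(2)] for each block $\beta$ containing $v$, a frame of this series whose $i$-th member vanishes to order exactly $\alpha_{h,i}$ at $x_h$, for every half-edge $h$ of $\beta$ at $v$;
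\item[(3)] numbers $u_e\in\co^*$ such that, if $c_h\in T$ is the vector of leading coefficients at $x_h$ of the frame in (2), then:
\begin{equation}\label{glue}
c_{\ol h}=u_e^{a_h}c_h\quad\text{for every edge } e=\{h,\ol h\}.
\end{equation}
\end{itemize}
Its \emph{degree} is $d:=\sum d_v-\sum\gamma_e$.
\end{Def}

A change of the local coordinates only rescales the $u_e$. Counting parameters and conditions, we expect the framed series on $C$ to form a space of dimension:
\begin{equation}\label{count}
\nu:=\sum_v\Big(\rho(g_v,r,d_v)+k_vq-\sum_{h\text{ at }v}|\alpha_h|\Big)+\delta-r\delta=\rho(g,r,d)+kq+\delta.
\end{equation}
The equality follows from (\ref{rho}) and $\sum_h|\alpha_h|=(r+1)\sum\gamma_e$.

Now take a stable curve in the closure of $M_\Gamma$, with $\delta$ of its nodes identified with the edges of $\Gamma$. Its Kuranishi family has base $B\times\Delta^E$, where $\Delta$ is a disc and $\dim B=3g-3-\delta$, and it has equation $z_hz_{\ol h}=t_e$ near the node $e$ (see \cite[Chapter XI]{ACG}). Let $B^\circ\subseteq B\times\{0\}$ be the dense open set of curves with no other nodes. Fix the degrees $d_v$, and let $Z\to B^\circ$ be the space of framed series.

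\begin{Prop}\label{smoothing}
If $Z$ has dimension at most $\dim B+\nu$ at a point $z$, then the curve underlying $z$ lies in $P^r_{g,d}$.
\end{Prop}

\begin{proof}
\emph{First step}. We construct a family of curves and a vector bundle on it. For each $v$, choose a block $\beta(v)$ containing $v$ and set $A_{v,\beta(v)}:=1$. There are $k-1$ other pairs $(v,\beta)$ with $v\in\beta$. For each of them, the frame of $z$ at $(v,\beta)$ is obtained from the one at $(v,\beta(v))$ by a matrix $A_{v,\beta}\in SL_{r+1}$. We let these matrices vary as well.

Let $S$ be a small neighborhood of the point with $\epsilon=0$ determined by $z$ in:
$$B^\circ\times(\co^*)^E\times SL_{r+1}^{k-1}\times\Delta,$$
where $\epsilon$ is the coordinate on $\Delta$. Then $\dim S=3g-2+(k-1)q$. Let $m$ be a common multiple of the $m_e$, and let $\C\to S$ be the pull-back of the Kuranishi family by:
$$t_e=u_e\epsilon^{m/m_e}.$$
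Cover $\C$ by one \emph{neck} $\{z_hz_{\ol h}=t_e\}$ for each edge, and one open \emph{piece} away from the nodes for each vertex.

The incidence graph of vertices and blocks is a tree. Hence there are matrices $D_v$ and $K_\beta$, holomorphic and invertible where $\epsilon\ne0$, such that:
$$D_v=K_\beta\,\epsilon^{m\pi_\beta(v)}A_{v,\beta}\quad\text{whenever } v\in\beta.$$
Where $\epsilon\ne0$, consider the following local bases of $\O_\C^{r+1}$. On the piece of $v$, take the columns of $D_v$. On the neck of an edge $e=vw$ of $\beta$, with $h$ at $v$, take the columns of:
$$K_\beta\,\epsilon^{m\pi_\beta(v)}z_h^{a_h}=D_v\cdot A_{v,\beta}^{-1}z_h^{a_h}=D_w\cdot A_{w,\beta}^{-1}u_e^{a_h}z_{\ol h}^{a_{\ol h}}.$$
The transition matrices $A_{v,\beta}^{-1}z_h^{a_h}$ and $A_{w,\beta}^{-1}u_e^{a_h}z_{\ol h}^{a_{\ol h}}$ remain holomorphic and invertible at $\epsilon=0$. So they define a vector bundle $\W$ on $\C$, which equals $\O_\C^{r+1}$ where $\epsilon\ne0$.

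\smallskip

\emph{Second step}. Let $L$ be a line bundle of degree $d$ on a fiber with $\epsilon=0$. A section of $L\otimes\W$ consists of a vector $\sigma^v$ of sections of $L$ on each piece, and a vector $\varphi$ of sections on each neck, such that:
$$A_{v,\beta}\,\sigma^v=z_h^{a_h}\varphi\quad\text{and}\quad A_{w,\beta}\,\sigma^w=u_e^{a_h}z_{\ol h}^{a_{\ol h}}\varphi.$$
Assume that no entry of any $\varphi$ vanishes at the node. Regard the entries of $A_{v,\beta}\,\sigma^v$ as sections of:
$$L_v:=L|_{C_v}\Big(-\sum_{h\text{ at }v}(\min_i a_{h,i})\,x_h\Big).$$
For $h$ in $\beta$, they have the distinct orders $\alpha_{h,i}$ at $x_h$, so they are independent. Their leading coefficients satisfy (\ref{glue}). Thus we get a framed series of degree $d$.

Conversely, given a framed series, lift the frames at the pairs $(v,\beta(v))$ to bases $\sigma^v$. By (\ref{glue}), there is a unique gluing of $L$ at each node for which the $\sigma^v$ form a section of $L\otimes\W$. Other lifts give an isomorphic line bundle and section.

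\smallskip

\emph{Third step}. Let $Y$ be the space of triples consisting of a point of $S$, a line bundle $L$ of degree $d$ on the fiber, and a non-zero section of $L\otimes\W$ up to a scalar. We work near the point $y\in Y$ corresponding to $z$.

The relative Picard space is smooth over $S$, of relative dimension $g$. Twist by a sufficiently ample relative divisor $H$ contained in the smooth locus. Then $Y$ is cut out by $(r+1)\deg H$ equations in a projective bundle of relative dimension $(r+1)(d+\deg H+1-g)-1$ over the Picard space. So every component of $Y$ has dimension at least:
$$\dim S+g+(r+1)(d+1-g)-1=3g-2+\rho+kq=\dim B+\nu+1.$$
By the second step, $Y\cap\{\epsilon=0\}$ maps holomorphically and injectively to $Z$ near $y$, so it has dimension at most $\dim B+\nu$. Hence, near $y$, the space $Y$ has pure dimension $3g-2+\rho+kq$, and none of its components lies in $\{\epsilon=0\}$.

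At a nearby point with $\epsilon\ne0$, the curve is smooth and the section is a vector of $r+1$ sections of $L$. It equals $D_v\sigma^v$ on the piece of $v$, so its entries are independent. Therefore $Y\cap\{\epsilon\ne0\}$ is locally the space of frames of $g^r_d$'s on the fibers of $\C\to S$. The map $S\to B\times\Delta^E$ is smooth of relative dimension $1+(k-1)q$ there. It follows that $\G^r_d$ has dimension $3g-3+\rho$ at these series. Letting the point tend to $y$, we are done.
\end{proof}

\begin{Rem}
If $\Gamma$ is a single block, then $\W$ is a direct sum of twisters $\mathcal T_0,\dots,\mathcal T_r$. Up to the action of $T$, the space $Y$ is then the fiber product of the $r+1$ twisted Abel maps $D\mapsto\O(D)\otimes\mathcal T_i^{-1}$.
\end{Rem}

\subsection{Curves with rational components}\label{ratsec}

Here every $C_v$ is $\pr^1$, the points $x_h$ are fixed, and every $d_v$ equals an integer:
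\begin{equation}\label{large}
d_0\ge 2r+2+\sum_{e\in E}(\gamma_e+1).
\end{equation}
Let $F_v$ be the space of data (1) and (2) of Definition \ref{framed} on $C_v$. Let $R\subseteq\prod F_v\times(\co^*)^E$ be the space of framed series.

A point of $F_v$ is given by one frame and $k_v-1$ elements of $PGL_{r+1}$. Once the latter are fixed, the conditions at $x_h$ concern only the jets of order $\gamma_e$ of the frame. By (\ref{large}), these jets, together with the jets of order $r+1$ at one more point, can be prescribed at will. Hence $F_v$ is smooth and irreducible, with:
\begin{equation}\label{dimF}
\dim F_v=(r+1)(d_0+1)-1+(k_v-1)q-\sum_{h\text{ at }v}|\alpha_h|,
\end{equation}
and the map $(c_h)_{h\text{ at }v}$ from $F_v$ to a product of copies of $T$ is a surjective submersion with irreducible fibers.

The equations (\ref{glue}) define a torus in the variables $c_h$ and $u_e$. So $R$ is smooth and irreducible, with:
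\begin{equation}\label{dimR}
\dim R=\sum_v\dim F_v+\delta-r\delta.
\end{equation}
Since $\Gamma$ has no loops, $R$ surjects onto each $F_v$.

The points of $F_v$ with the same linear series form a free orbit of a group $H_v=\prod_{\beta\ni v}H_{v,\beta}$. Here $H_{v,\beta}\subseteq PGL_{r+1}$ is the group of changes of frame which preserve the vanishing orders at the half-edges of $\beta$ at $v$. If $v$ is the first or the last vertex of $\beta$, these orders are all increasing or all decreasing, and $H_{v,\beta}$ is a Borel subgroup. Otherwise both kinds occur, and $H_{v,\beta}=T$. Thus:
\begin{equation}\label{dimH}
\sum_v\dim H_v=r(n+k-1)+kr(r+1).
\end{equation}
The torus of $H_{v,\beta}$ multiplies all the $c_h$ with $h$ in $\beta$ at $v$ by the same element. The unipotent part does not change the $c_h$.

\begin{Lem}\label{flexes}
Fix integers $N_v$ with $0\le N_v\le\dim F_v-\dim H_v-s_v$. At a general point of $R$, one can choose $N_v$ flexes on each $C_v$, away from the nodes, whose positions are local functions on $R$ with linearly independent differentials.
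\end{Lem}

\begin{proof}
\emph{First step}. The Wronskian has a multiple zero at a given point other than the $x_h$ if and only if two distinct maximal minors of the $(r+1)\times(r+2)$ matrix of jets vanish. This is a condition of codimension $2$. So, at a general point of $F_v$, all ramification points other than the $x_h$ are flexes.

By (C), their positions determine the series up to finitely many choices. Hence their differentials span the space $\Omega_v$ of cotangent vectors to $F_v$ which vanish on the orbit of $H_v$. We have $\dim\Omega_v=\dim F_v-\dim H_v$. A general point of $R$ is general in each $F_v$, so this holds for all $v$ at once.

\smallskip

\emph{Second step}. We find the kernel of the restriction $\bigoplus\Omega_v\to T^*R$. By (\ref{glue}), the conormal space of $R$ consists of the forms:
$$\omega_\lambda=\sum_h\langle\lambda_h,d\log c_h\rangle+\sum_{e=\{h,\ol h\}}\langle\lambda_h,a_h\rangle\,d\log u_e,$$
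where $\lambda_h\in\lt^*$ and $\lambda_{\ol h}=-\lambda_h$. Such a form lies in $\bigoplus\Omega_v$ if and only if the coefficients of the $d\log u_e$ vanish and it vanishes on the orbits of the $H_v$. This means exactly that $\lambda$ is a stress.

\smallskip

\emph{Third step}. A form $\sum_{h\text{ at }v}\langle\lambda_h,d\log c_h\rangle$ on $F_v$ determines the $\lambda_h$, because $(c_h)_{h\text{ at }v}$ is a submersion. So the $s_v$ linear forms chosen after Lemma \ref{stress} are defined on the subspace of $\Omega_v$ of elements of this shape. Extend them to $\Omega_v$, and let $\Omega_v'$ be their common kernel.

Then $\dim\Omega'_v\ge N_v$, and $\bigoplus\Omega'_v\to T^*R$ is injective by the second step. Hence the product map:
$$\bigotimes_v\Lambda^{N_v}\Omega_v\longrightarrow\Lambda^{\sum N_v}T^*R$$
is non-zero. By the first step and multilinearity, it is non-zero on some product of differentials of flexes.
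\end{proof}

\subsection{The proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{Main} (i)]
If $\rho\ge0$, a dimensionally proper component dominates $M_g$, by the Brill--Noether theorem. So assume that $\rho<0$. Smoothing the nodes which correspond to loops does not change $\delta-f_r(\Gamma)$, and gives a stratum whose closure contains $M_\Gamma$. So assume that $\Gamma$ has no loops. Set:
$$j:=\rho+\delta-f_r(\Gamma),\qquad\text{so that } 0\le j<\delta.$$
Set $j_v:=j$ for one vertex and $j_v:=0$ for the others.

\smallskip

\emph{First step}. We make the numerical choices. We will take $m_e\in\{1,\dots,r+1\}$. Define:
$$N_v:=\dim F_v-\dim H_v-s_v-j_v\quad\text{and}\quad N:=\sum N_v.$$
There are finitely many possibilities for $j$ and the $m_e$. Fix $d_0$ such that (\ref{large}) holds and $N_v\ge3$ for all of them. Let $g_0$ be at least $3\delta$ and at least all the resulting values of $rN_v$. It depends only on $\Gamma$ and $r$.

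By (\ref{dimR}), (\ref{dimH}) and Lemma \ref{stress}:
\begin{equation}\label{fiber}
\dim R-N=\sum\dim H_v+\delta-r\delta+s+j=kq+f_r(\Gamma)+j=\rho+kq+\delta.
\end{equation}

We claim that the $m_e$ can be chosen so that $N_v\equiv-g_v\pmod{r+1}$ for every $v$. Work modulo $r+1$, where $q\equiv-1$. By (\ref{dimF}):
$$\dim F_v\equiv-k_v-\sum_{h\text{ at }v}|a_h|.$$
Hence $\dim R\equiv2\delta-(n+k-1)$. By (\ref{fiber}) and (\ref{rho}), we get $N\equiv b-\rho\equiv-\sum g_v$, for any choice of the $m_e$. By Lemma \ref{drawing} (iii), increasing $m_e$ by one on an edge $vw$ of the spanning tree changes $N_v$ and $N_w$ by $\pm1$, with opposite signs, and leaves the other numbers unchanged. So every collection of residues with the right sum is attained, which proves the claim.

Since $g_v\ge g_0$, we can now write:
$$g_v=rN_v+(r+1)N_v',\quad\text{with } N'_v\ge0.$$
Set $d_v:=d_0+(r-1)N_v+rN_v'$. By (\ref{rho}) and (\ref{dimF}):
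$$\rho(g_v,r,d_v)+k_vq-\sum_{h\text{ at }v}|\alpha_h|=\dim F_v-N_v.$$
Hence the number $\nu$ associated to the $d_v$ equals $\dim R-N$. Comparing (\ref{count}) with (\ref{fiber}), we see that framed series with these degrees have the given degree $d$.

\smallskip

\emph{Second step}. We construct a degenerate curve. Take a general point of $R$, with $N_v$ flexes on each component as in Lemma \ref{flexes}, and choose $N'_v$ further unramified points. Attach tails as in Lemma \ref{tails}. The $v$-th copy of $\pr^1$ becomes a curve $X_v$ of compact type of genus $g_v$, with a refined limit $g^r_{d_v}$. The $X_v$, glued according to $\Gamma$, form a stable curve in the closure of $M_\Gamma$. Let $B\times\Delta^E$ be the base of its Kuranishi family. Then $B$ is the product of the bases of versal deformations of the pointed curves $X_v$.

\smallskip

\emph{Third step}. We smooth the tails. Take the product over $v$ of the schemes given by (A). Over it, take $k_v$ frames of the family of series extending the aspect on the $v$-th copy of $\pr^1$, for each $v$, and take numbers $u_e\in\co^*$. Impose the vanishing orders of Definition \ref{framed}, which amount to $\sum_h|\alpha_h|$ equations and an open condition. Then impose the $r\delta$ equations (\ref{glue}).

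We get a space $\widetilde Z\to B$ which restricts to $Z$ over $B^\circ$. By (A) and (\ref{count}), all its components have dimension at least $\dim B+\nu$. The second step gives a point $z_0\in\widetilde Z$ over $0\in B$, because adding base points away from the $x_h$ does not change the $c_h\in T$.

By Lemma \ref{tails}, the fiber over $0$ is identified near $z_0$ with the locus in $R$ where the $N$ chosen flexes keep their positions. By Lemma \ref{flexes}, it has dimension $\dim R-N=\nu$. By semicontinuity, in a neighborhood $U$ of $z_0$ all fibers have dimension at most $\nu$. Therefore $U$ has pure dimension $\dim B+\nu$, and its image contains a non-empty open subset of $B$, hence of $B^\circ$.

\smallskip

\emph{Fourth step}. Proposition \ref{smoothing} applies to every point of $U$ over $B^\circ$. So $P^r_{g,d}$ contains a non-empty analytic open subset of $M_\Gamma$. Since $P^r_{g,d}$ is Zariski closed and $M_\Gamma$ is irreducible, it contains $M_\Gamma$.
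\end{proof}

\begin{proof}[Proof of Theorem \ref{Main} (ii) and (iii)]
If $\rho>-\delta$, both inclusions follow from (i). For the converse, notice that $\delta\ge1$. So a subvariety of $M_g$ whose closure contains $M_\Gamma$ has dimension greater than $3g-3-\delta$. For the image of a dimensionally proper component this gives $\rho>-\delta$, which proves (ii).

For $r=1$, every component of $\G^1_d$ is dimensionally proper \cite[Chapter XXI]{ACG}. Let $r=2$, and assume that $\rho\le-\delta$. Then $d<2g/3+2$. A curve with a $g^2_d$ has a non-degenerate map to $\pr^2$ of degree at most $d$, and there are three cases (see \cite[Chapter XXI]{ACG} for the dimension counts):
\begin{itemize}
\item[(a)] the map is birational onto its image. Such curves depend on at most $3d+g-9=3g-3+\rho$ moduli.
\item[(b)] the map is a multiple cover of a curve of positive geometric genus. Such curves depend on at most $2g-2$ moduli.
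\item[(c)] the map is a multiple cover of a rational curve of degree at least $2$. Then the gonality is at most $d/2$, and such curves depend on at most $2g+d-5<8g/3-3$ moduli.
\end{itemize}
Since $g\ge3\delta$, each of these numbers is at most $3g-3-\delta$. Hence $M_\Gamma\not\subseteq\ol M{}^2_{g,d}$.
\end{proof}

\begin{Exa}
Assume that $\Gamma$ has no loops and that the $g_v$ are large. We have $f_1(\Gamma)=n-1$, so Theorem \ref{Main} (i) applies to pencils with $\rho\ge-b$. Thus every curve in $M_\Gamma$ is a limit of smooth curves of gonality at most $\lceil\frac12\sum g_v\rceil+1$, however many nodes it has.

If $\Gamma$ is a cycle of length $n\ge2$, then $f_r(\Gamma)=\max(1,n-r)$, and the theorem applies for $\rho\ge-\min(n-1,r)$. If $\Gamma$ is the complete graph on $n\ge2$ vertices, then it is $2$-rigid, and $M_\Gamma\subseteq\ol M{}^2_{g,d}$ if and only if $3d>2g+6-\binom n2$.
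\end{Exa}

\subsection{Brill--Noether divisors and other bounds}

\begin{proof}[Proof of Proposition \ref{Application}]
A cycle which is not a loop imposes a non-trivial condition on $\mu$. So in this case $f_r(\Gamma)\le\delta-1$, and Theorem \ref{Main} (i) applies.

Assume that every cycle is a loop. Then the closure of $M_\Gamma$ contains a curve made of a tree of rational curves and $g$ tails of arithmetic genus $1$, some of which may be nodal. It suffices to see that such a curve is not in $\ol M{}^r_{g,d}$. This is known from \cite{EH87}, and we recall the reason.

If all the tails are smooth, the curve has no limit $g^r_d$ with $\rho<0$ \cite{EH86}. Now $\ol M{}^r_{g,d}$ is an irreducible divisor, by \cite{EH89} and \cite{St}. Its class, computed in \cite{EH87}, has degree zero on the family obtained by letting one tail vary in a pencil of plane cubics. Such a family is therefore either contained in the divisor or disjoint from it. Making the tails nodal one at a time, we stay outside the divisor.
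\end{proof}

The next bound holds for all genera and all components. It shows that some hypothesis on the graph is needed in Theorem \ref{Main} (ii): for a long cycle, the condition $\rho>-\delta$ is not sufficient.

\begin{Prop}\label{bound}
If $M_\Gamma\subseteq\ol M{}^r_{g,d}$, then $\rho(g,r,d)\ge-qb$.
\end{Prop}

\begin{proof}
Take a general curve in $M_\Gamma$, and a one-parameter smoothing of it whose generic fiber has a $g^r_d$. Pass to a regular model and extend the line bundle. For each $v$, twist it so that the limit space of sections restricts injectively to $C_v$, the normalization of the $v$-th component. We get a linear series of dimension $r$ on $C_v$.

Its Wronskian is non-zero and, away from the nodes, it is the restriction of the Wronskian of the family. Hence, if $W_v$ is its total weight away from the nodes, then $\sum W_v\le\rho+qg$. By (B) and the Pl\"ucker formula on $C_v$, we have $W_v\ge qg_v$. Thus $\rho\ge q(\sum g_v-g)=-qb$.
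\end{proof}

\begin{Rem}\label{notsharp}
For graphs which are not rigid, the bound in Theorem \ref{Main} (i) need not be the best one. Let $r=1$ and let $\Gamma$ be the complete bipartite graph $K_{2,3}$, so that the bound is $\rho\ge-2$. Give even genus to the two trivalent vertices and odd genus to the other three, and take a general curve in $M_\Gamma$.

Consider a line with three further lines attached at $0$, $1$ and $\infty$. Map each trivalent component to the central line with degree $g_v/2+1$, sending its nodes to these three points. Map each of the other components to the corresponding outer line with degree $(g_v+3)/2$, sending both of its nodes to the point of attachment. Adding rational tails, we get an admissible cover of degree $(1+\sum g_v)/2$. By \cite{HM}, the curve is a limit of smooth curves with a pencil of this degree, for which $\rho=-3$.
\end{Rem}

\begin{thebibliography}{CDPR}

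\bibitem[AAP]{AAP} A. Abreu, S. Andria, M. Pacini, \emph{Abel maps for nodal curves via tropical geometry}. arXiv:2011.02003.

\bibitem[AB]{AB} O. Amini, M. Baker, \emph{Linear series on metrized complexes of algebraic curves}. Math. Ann. 362 (2015).

\bibitem[ACG]{ACG} E. Arbarello, M. Cornalba, P. Griffiths, \emph{Geometry of algebraic curves, Volume II}. Springer, 2011.

\bibitem[C]{C} L. Caporaso, \emph{Brill--Noether theory of binary curves}. Math. Res. Lett. 17 (2010).

\bibitem[CE]{CE} L. Caporaso, E. Esteves, \emph{On Abel maps of stable curves}. Michigan Math. J. 55 (2007).

\bibitem[CP]{CP} J. Coelho, M. Pacini, \emph{Abel maps for curves of compact type}. J. Pure Appl. Algebra 214 (2010).

\bibitem[CS]{CS} J. Coelho, F. Sercio, \emph{On the gonality of stable curves}. arXiv:1507.07494.

\bibitem[CDPR]{CDPR} F. Cools, J. Draisma, S. Payne, E. Robeva, \emph{A tropical proof of the Brill--Noether theorem}. Adv. Math. 230 (2012).

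\bibitem[EH83]{EH83} D. Eisenbud, J. Harris, \emph{Divisors on general curves and cuspidal rational curves}. Invent. Math. 74 (1983).

\bibitem[EH86]{EH86} D. Eisenbud, J. Harris, \emph{Limit linear series: basic theory}. Invent. Math. 85 (1986).

\bibitem[EH87]{EH87} D. Eisenbud, J. Harris, \emph{The Kodaira dimension of the moduli space of curves of genus $\ge23$}. Invent. Math. 90 (1987).

\bibitem[EH89]{EH89} D. Eisenbud, J. Harris, \emph{Irreducibility of some families of linear series with Brill--Noether number $-1$}. Ann. Sci. \'Ecole Norm. Sup. 22 (1989).

\bibitem[EO]{EO} E. Esteves, B. Osserman, \emph{Abel maps and limit linear series}. Rend. Circ. Mat. Palermo 62 (2013).

\bibitem[F]{F} A. Frank, \emph{Connections in combinatorial optimization}. Oxford University Press, 2011.

\bibitem[HM]{HM} J. Harris, D. Mumford, \emph{On the Kodaira dimension of the moduli space of curves}. Invent. Math. 67 (1982).

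\bibitem[JR]{JR} D. Jensen, D. Ranganathan, \emph{Brill--Noether theory for curves of a fixed gonality}. Forum Math. Pi 9 (2021).

\bibitem[LEC]{LEC} A. Lempel, S. Even, I. Cederbaum, \emph{An algorithm for planarity testing of graphs}. In: Theory of graphs (Rome, 1966), Gordon and Breach, 1967.

\bibitem[M]{M} L. Main\`o, \emph{Moduli space of enriched stable curves}. Ph.D. thesis, Harvard University, 1998.

\bibitem[Mi]{Mi} G. Mikhalkin, \emph{Enumerative tropical algebraic geometry in $\re^2$}. J. Amer. Math. Soc. 18 (2005).

\bibitem[O16]{O16} B. Osserman, \emph{Dimension counts for limit linear series on curves not of compact type}. Math. Z. 284 (2016).

\bibitem[O19]{O19} B. Osserman, \emph{Limit linear series for curves not of compact type}. J. Reine Angew. Math. 753 (2019).

\bibitem[P]{P} N. Pflueger, \emph{Linear series with $\rho<0$ via thrifty Lego building}. J. Reine Angew. Math. 797 (2023).

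\bibitem[Sp]{Sp} D. Speyer, \emph{Parameterizing tropical curves I: curves of genus zero and one}. Algebra Number Theory 8 (2014).

\bibitem[St]{St} F. Steffen, \emph{A generalized principal ideal theorem with an application to Brill--Noether theory}. Invent. Math. 132 (1998).

\bibitem[W]{W} W. Whiteley, \emph{Some matroids from discrete applied geometry}. In: Matroid theory, Contemp. Math. 197, Amer. Math. Soc., 1996.

\end{thebibliography}

\end{document}
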